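\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\proofstep}[1]{\medskip\noindent\textit{#1.}\ }

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assu*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A transport proof of the uniform log-Sobolev inequality\\
for flat-convex mean field energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of S.~Wang's theorem that the
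Gibbs measures of a flat-convex mean field energy satisfy a logarithmic Sobolev
inequality uniformly in the number $N$ of particles.
We follow the Brenier map one particle at a time, which reduces the problem to
an inequality for a single particle.
For $N$ above an explicit threshold, this gives the tight inequality directly,
with a constant that converges to the one-particle constant in every dimension.
A short complement covers the remaining values of $N$, so that our constant is
never worse than Wang's.
\end{abstract}

\section{Introduction and main result}

Fix integers $d, N \geqslant 1$ and an energy
$F \colon \mathcal P_2(\R^d) \to \R$, where $\mathcal P_2(\R^d)$ consists of the
probability measures with finite second moment.
For $\x = (x^1,\dots,x^N) \in \R^{Nd}$ we put
\[
\mu_{\x} \coloneqq \frac1N \sum_{i=1}^N \delta_{x^i}, \qquad
U(\x) \coloneqq N F(\mu_{\x}), \qquad
m^N_*(\dd\x) \propto e^{-U(\x)} \dd\x .
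\]
The probability measure $m^N_*$ is the \emph{$N$-particle Gibbs measure}.
We write $(y,\x^{-i})$ for the configuration $\x$ with $x^i$ replaced by $y$.
The probability measures on $\R^d$ with density proportional to
$y \mapsto \exp\bigl(-U(y,\x^{-i})\bigr)$ are called the
\emph{conditional measures}.
Measures and their Lebesgue densities are denoted by the same letter.

A probability measure $p$ satisfies a \emph{$\lambda$-log-Sobolev inequality} if
\[
2\lambda H(\nu|p) \leqslant I(\nu|p), \quad\text{where}\quad
H(\nu|p) \coloneqq \int \log\frac{\dd\nu}{\dd p}\dd\nu, \quad
I(\nu|p) \coloneqq \int \Bigl|\nabla\log\frac{\dd\nu}{\dd p}\Bigr|^2 \dd\nu,
\]
for all probability measures $\nu$ with
$\dd\nu/\!\dd p \in \mathcal C^1_{\mathrm b}$.
By the usual approximations, it suffices to check this when $\dd\nu/\!\dd p$ is
also bounded away from zero; we then call $\nu$ \emph{regular} for $p$.
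Conversely, the inequality extends to all locally Lipschitz $f \in L^2(p)$ in
the form
\[
\Ent_p(f^2) \coloneqq \int f^2 \log \frac{f^2}{\int f^2\dd p} \dd p
\leqslant \frac2\lambda \int |\nabla f|^2 \dd p .
\]
The \emph{$\lambda$-Poincar\'e inequality} is
$\lambda \Var_p(f) \leqslant \int |\nabla f|^2 \dd p$.
A log-Sobolev constant for $m^N_*$ is a rate of entropy decay for the Langevin
particle system with potential $U$ \cite[Section~5.2]{BGL}, which is why one
wants it bounded below independently of $N$.

Wang \cite{Wang} obtained such a bound under the following hypotheses.

\begin{assu*}
The flat derivatives $\frac{\delta F}{\delta m}(m,x)$ and
$\frac{\delta^2F}{\delta m^2}(m,x,x')$ (see \cite[Chapter~5]{CD}) exist, are
jointly continuous, and are $\mathcal C^2$ in space.
There are constants $M^F_{mm}, M^F_{mx} \geqslant 0$ and $\rho > 0$ such that:
\begin{enumerate}
\item $\nabla^2_{x,x'} \frac{\delta^2F}{\delta m^2}(m,x,x')$ has operator norm
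at most $M^F_{mm}$ everywhere;
\item $\nabla_x^2 \frac{\delta F}{\delta m}(m,x)$ has operator norm at most
$M^F_{mx}$ everywhere;
\item for each $m \in \mathcal P_2(\R^d)$, the probability measure
$\hat m \propto \exp\bigl(-\frac{\delta F}{\delta m}(m,\cdot)\bigr)$
satisfies a $\rho$-log-Sobolev inequality;
\item each conditional measure satisfies a $\rho$-Poincar\'e inequality;
\item $t \mapsto F\bigl((1-t)m + tm'\bigr)$ is convex on $[0,1]$ for all
$m, m' \in \mathcal P_2(\R^d)$.
\end{enumerate}
\end{assu*}

As in \cite{Wang}, the regularity is understood so that $U$ is $\mathcal C^2$,
with $\nabla_i U(\x) = \nabla_x \frac{\delta F}{\delta m}(\mu_{\x},x^i)$.
The last assertion of our result is \cite[Theorem~1]{Wang}.

\begin{thm}\label{thm:lsi}
Under the assumption above, let $N > \alpha \coloneqq M^F_{mm}/\rho$ and set
$\kappa \coloneqq \alpha/N$.
Then $m^N_*$ satisfies a log-Sobolev inequality with the larger of the two
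constants
\[
\rho^N_1 \coloneqq
\frac{1 - (3+\sqrt{2d})\,\kappa}{1 + \bigl(1+\sqrt{d/2}\bigr)^2\kappa}\,\rho,
\qquad
\rho^N_2 \coloneqq \frac{(1-\kappa)^4}{2 + d\alpha}\,\rho .
\]
In particular, for every $\varepsilon \in (0,1)$, it satisfies a log-Sobolev
inequality with constant
\[
\rho^N \coloneqq
\frac{1 - \varepsilon - \bigl(8\alpha + 6(\varepsilon^{-1}-1)\bigr)
\frac{\alpha^2}{N}}
{1 + 2d\bigl(5 + 3(\varepsilon^{-1}-1)\alpha\bigr)\frac{\alpha}{1-\alpha/N}}
\,\rho .
\]
\end{thm}

\begin{rem}
The constant $\rho^N_1$ does not use the fourth hypothesis, and
$\rho^N_1 \to \rho$ as $N \to \infty$ for all $d$ and $\alpha$.
So the two losses in the limit of $\rho^N$ discussed in \cite[Remark~1]{Wang},
in the interaction strength and in the dimension, can both be avoided.
The constant $\rho^N_2$ is needed only to match $\rho^N$ for the finitely many
$N < (6+2\sqrt{2d})\alpha$.
\end{rem}

The idea is as follows.
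The Monge--Amp\`ere equation writes the log-density of a measure relative to
$m^N_*$ as an increment of $U$ plus a log-determinant.
The increment is almost subadditive over the particles by flat convexity, and
the log-determinant is subadditive by Fischer's inequality.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:comments}
discusses earlier work and the origin of the ideas.

\section{Proof of Theorem~\ref{thm:lsi}}\label{sec:proof}

After dilating $\R^d$ by $\sqrt\rho$, we may assume $\rho = 1$, so that
$M^F_{mm}/N = \kappa < 1$.
We use two classical facts, in which $W_2$ is the quadratic Wasserstein
distance.

\begin{enumerate}
\item[(A)] (\cite{OV}; \cite[Proposition~5.1.3, Theorem~9.6.1]{BGL}.)
If a density $q$ on $\R^d$ satisfies a $\lambda$-log-Sobolev inequality, then it
satisfies a $\lambda$-Poincar\'e inequality, so its total variance is at most
$d/\lambda$. It also satisfies Talagrand's inequality
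$\lambda W_2^2(\nu,q) \leqslant 2H(\nu|q)$ for all $\nu$.
\item[(B)] (\cite{McCann}; \cite[Theorems~2.12 and~4.8]{Villani};
\cite[Lemma~5.5.3]{AGS}.)
If $\nu,\nu' \in \mathcal P_2(\R^n)$ have positive densities, there is a convex
$\varphi \colon \R^n \to \R$ whose gradient pushes $\nu$ to $\nu'$, and
\[
\nu(x) = \nu'\bigl(\nabla\varphi(x)\bigr) \det\nabla^2\varphi(x)
\ \ \text{a.e.}, \qquad
W_2^2(\nu,\nu') = \int |x - \nabla\varphi(x)|^2 \,\nu(\dd x),
\]
where $\nabla^2\varphi$ is the Alexandrov Hessian.
Conversely, given such a $\nu$ and a convex $\varphi$ with
$\nabla\varphi \in L^2(\nu)$ and $\nabla^2\varphi$ positive definite a.e.,
the image $\nu'$ of $\nu$ under $\nabla\varphi$ has a density and both
identities hold.
\end{enumerate}

Steps 1--3 prove the inequality with constant $\rho^N_1$.
Step 4 gives $\rho^N_2$, and Step 5 compares the constants.

\proofstep{Step 1: Moving one particle}
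Flat convexity gives, for all $\x$ and $\y$,
\begin{equation}\label{eq:tangent}
U(\y) - U(\x) \geqslant \sum_{i=1}^N \Bigl(
\frac{\delta F}{\delta m}(\mu_{\x},y^i)
- \frac{\delta F}{\delta m}(\mu_{\x},x^i) \Bigr).
\end{equation}
Thus $e^{-U}$ is at most a multiple of $\hat\mu_{\x}^{\otimes N}$, so $m^N_*$
and the conditional measures are well defined and have finite second moments.
Fix $i$ and $\x^{-i}$, and define for $y,z \in \R^d$
\[
V_z \coloneqq \frac{\delta F}{\delta m}\bigl(\mu_{(z,\x^{-i})},\cdot\bigr),
\qquad
G_z(y) \coloneqq U(y,\x^{-i}) - U(z,\x^{-i}) - V_z(y) + V_z(z).
\]

\begin{lem}\label{lem:taylor}
The function $V_y - V_z$ is $\kappa|y-z|$-Lipschitz, and
\[
0 \leqslant G_z(y) \leqslant \frac\kappa2 |y-z|^2, \qquad
|\nabla G_z(y)| \leqslant \kappa |y-z| .
\]
\end{lem}

\begin{proof}
Let $m_t \coloneqq \mu_{(z,\x^{-i})} + \frac tN(\delta_y - \delta_z)$ for
$t \in [0,1]$. By the first hypothesis, the function
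\[
\psi_t \coloneqq \frac{\delta F}{\delta m}(m_t,\cdot) - V_z
= \frac1N \int_0^t \Bigl( \frac{\delta^2F}{\delta m^2}(m_s,\cdot,y)
- \frac{\delta^2F}{\delta m^2}(m_s,\cdot,z) \Bigr) \dd s
\]
is $t\kappa|y-z|$-Lipschitz. Now $V_y - V_z = \psi_1$,
$G_z(y) = \int_0^1 \bigl(\psi_t(y) - \psi_t(z)\bigr) \dd t$ and
$\nabla G_z(y) = \nabla\psi_1(y)$.
The lower bound on $G_z$ is a case of \eqref{eq:tangent}.
\end{proof}

Summing the bounds $G_{x^i}(y^i) \leqslant \frac\kappa2|y^i-x^i|^2$ over $i$ and
using \eqref{eq:tangent}, we obtain
\begin{equation}\label{eq:subadd}
U(\x) - U(\y) \leqslant \sum_{i=1}^N
\Bigl( U(\x) - U(y^i,\x^{-i}) + \frac\kappa2 |x^i-y^i|^2 \Bigr).
\end{equation}

\proofstep{Step 2: Tensorization along the Brenier map}
For $p,\nu,\nu' \in \mathcal P_2(\R^d)$ with $H(\nu|p) < \infty$, set
\[
D_p(\nu,\nu') \coloneqq H(\nu|p) - H(\nu'|p) + \frac\kappa2 W_2^2(\nu,\nu').
\]

\begin{prop}\label{prop:tensor}
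Let $A, B \geqslant 0$. Suppose that
$2D_p(\nu,\nu') \leqslant A\,I(\nu|p) + B$ for every conditional measure $p$,
every $\nu$ regular for $p$ and every $\nu' \in \mathcal P_2(\R^d)$.
Then, for every $m^N$ regular for $m^N_*$,
\[
2H(m^N|m^N_*) \leqslant A\,I(m^N|m^N_*) + NB .
\]
\end{prop}

\begin{proof}
Let $h \coloneqq \dd m^N\!/\!\dd m^N_*$, let $\nabla\varphi$ push $m^N$ to
$m^N_*$ as in (B), and write $\y \coloneqq \nabla\varphi(\x)$.
Almost everywhere, $\nabla^2\varphi$ is positive definite and
\[
\log h(\x) = U(\x) - U(\y) + \log\det\nabla^2\varphi(\x).
\]
By Fischer's inequality \cite[Section~7.8]{HJ}, the determinant of a positive
definite matrix is at most the product of the determinants of its diagonal
blocks. Together with \eqref{eq:subadd}, this gives
$\log h \leqslant \sum_i \ell_i$, where
\[
\ell_i(\x) \coloneqq U(\x) - U(y^i,\x^{-i})
+ \log\det\nabla^2_{i,i}\varphi(\x) + \frac\kappa2|x^i-y^i|^2 .
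\]
Fix $i$ and $\x^{-i}$, and let $p$ and $\nu$ be the laws of $x^i$ given
$\x^{-i}$ under $m^N_*$ and $m^N$ respectively. Then $\nu$ is regular for $p$.
The map $x^i \mapsto y^i$ is the gradient of the convex function
$\varphi(\cdot,\x^{-i})$. By Fubini's theorem, the converse part of (B) applies
to it for almost every $\x^{-i}$.
With $\nu'$ the image of $\nu$ under this map, we get
\[
\ell_i(\x) = \log\frac{\nu(x^i)}{p(x^i)} - \log\frac{\nu'(y^i)}{p(y^i)}
+ \frac\kappa2|x^i-y^i|^2,
\qquad\text{hence}\qquad
\int \ell_i \,\nu(\dd x^i) = D_p(\nu,\nu').
\]
The positive part of $\ell_i$ is $m^N$-integrable: $\log(\nu/p)$ is bounded
uniformly in $\x^{-i}$, the negative part of $\log(\nu'/p)$ has $\nu'$-integral
at most $1/e$, and $\x - \y \in L^2(m^N)$.
We may therefore integrate over $\x^{-i}$.
Since $\nabla\log(\nu/p) = \nabla_i\log h$, the hypothesis yields
\[
2\int \ell_i \dd m^N \leqslant A\int|\nabla_i\log h|^2 \dd m^N + B,
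\]
and we sum over $i$.
\end{proof}

The hypothesis of the proposition will be checked with the next lemma.

\begin{lem}\label{lem:talagrand}
If $q$ satisfies a $\lambda$-log-Sobolev inequality with $\lambda > \kappa$,
then $2D_q(\nu,\nu') \leqslant I(\nu|q)/(\lambda-\kappa)$.
\end{lem}

\begin{proof}
The case $\kappa = 0$ is immediate. Otherwise let
$\theta \coloneqq \kappa/\lambda$. By the triangle inequality and (A),
\[
\kappa W_2^2(\nu,\nu')
\leqslant \frac{\kappa}{1-\theta} W_2^2(\nu,q)
+ \frac\kappa\theta W_2^2(\nu',q)
\leqslant \frac{2\theta}{1-\theta} H(\nu|q) + 2H(\nu'|q).
\]
Hence $2D_q(\nu,\nu') \leqslant 2H(\nu|q)/(1-\theta)
\leqslant I(\nu|q)/(\lambda-\kappa)$.
\end{proof}

Taking $q = p$ and $B = 0$, we conclude:
\begin{equation}\label{eq:principle}
\begin{gathered}
\text{if all conditional measures satisfy a $\lambda$-log-Sobolev inequality
with $\lambda > \kappa$,}\\
\text{then $m^N_*$ satisfies a $(\lambda-\kappa)$-log-Sobolev inequality.}
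\end{gathered}
\end{equation}

\proofstep{Step 3: Log-Sobolev inequality for one particle}
Let $p$ be the conditional measure given $\x^{-i}$.
By the third hypothesis, each probability measure $q_z \propto e^{-V_z}$
satisfies a $1$-log-Sobolev inequality. By (A) and Lemma~\ref{lem:taylor},
\[
W_2(q_y,q_z) \leqslant I(q_y|q_z)^{1/2} \leqslant \kappa|y-z| .
\]
So the map sending $z$ to the mean of $q_z$ is a contraction.
Let $z$ be its fixed point, and write $q \coloneqq q_z$, $G \coloneqq G_z$ and
$r(y) \coloneqq |y-z|$. Then
\[
p = e^{-G}q/Z, \qquad 0 \leqslant G \leqslant \kappa r^2\!/2, \qquad
|\nabla G| \leqslant \kappa r,
\]
where $Z$ is a normalizing constant. Since $z$ is the mean of $q$, (A) gives
\begin{equation}\label{eq:moment}
\|r\|_{L^2(\nu)} \leqslant \|r\|_{L^2(q)} + W_2(\nu,q)
\leqslant \sqrt d + I(\nu|q)^{1/2} .
\end{equation}

\begin{lem}\label{lem:one}
Let $k \coloneqq 1 + \sqrt{d/2}$. If $k\kappa < 1$, then $p$ satisfies a
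log-Sobolev inequality with constant $(1-k\kappa)^2/(1+k^2\kappa)$.
\end{lem}

\begin{proof}
For $s,a > 0$, let
$\Lambda(s,a) \coloneqq s^2\log(s^2\!/a^2) - s^2 + a^2$.
For a probability measure $\mu$ and a bounded $g > 0$, the minimum of
$\int\Lambda(g,c)\dd\mu$ over $c > 0$ is $\Ent_\mu(g^2)$, attained at
$c^2 = \int g^2\dd\mu$.
The inequality $s\log(s/a) \geqslant s-a$ gives
$\Lambda(s,a) \geqslant (s-a)^2$. It also gives, for fixed $u \in \R$ and
$a > \max(0,-u)$,
\begin{equation}\label{eq:monotone}
\frac{\dd}{\dd a}\bigl(\Lambda(a+u,a) + u^2\log a^2\bigr)
= 4\Bigl((a+u)\log\frac{a+u}{a} - u\Bigr) \geqslant 0 .
\end{equation}

Let $f \in \mathcal C^1_{\mathrm b}$ with $\inf f > 0$, and put
$w \coloneqq e^{-G/2} \leqslant 1$ and $u \coloneqq (f-c)w$.
Here $c \in [\inf f,\sup f]$ is chosen, by the intermediate value theorem, so
that $\int (c+u)^2\dd q = c^2$.
Comparing $a = cw$ with $a = c$ in \eqref{eq:monotone}, we have pointwise
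\[
w^2\Lambda(f,c) = \Lambda(cw+u,cw) \leqslant \Lambda(c+u,c) + Gu^2 .
\]
Write $\|\cdot\|$ for the norm of $L^2(q)$; all norms below are finite since $u$
is bounded and $\nabla u$ grows at most linearly.
By the choice of $c$ and the log-Sobolev inequality for $q$,
\[
\|u\|^2 \leqslant \int\Lambda(c+u,c)\dd q = \Ent_q\bigl((c+u)^2\bigr)
\leqslant 2\|\nabla u\|^2 .
\]
Applying \eqref{eq:moment} to $\nu \propto u^2q$ then gives
$\|ru\| \leqslant \sqrt d\,\|u\| + 2\|\nabla u\| \leqslant 2k\|\nabla u\|$.
Therefore
\[
Z\Ent_p(f^2) \leqslant \int w^2\Lambda(f,c)\dd q
\leqslant 2\|\nabla u\|^2 + \frac\kappa2\|ru\|^2
\leqslant 2(1+k^2\kappa)\|\nabla u\|^2 .
\]
Finally, $\nabla u = w\nabla f - \frac12u\nabla G$ implies
$\|\nabla u\| \leqslant \|w\nabla f\| + k\kappa\|\nabla u\|$, and
$\|w\nabla f\|^2 = Z\int|\nabla f|^2\dd p$.
\end{proof}

If $\rho^N_1 > 0$, the lemma applies, and \eqref{eq:principle} gives for $m^N_*$
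the log-Sobolev constant
\[
\frac{(1-k\kappa)^2}{1+k^2\kappa} - \kappa
= \frac{1-(2k+1)\kappa}{1+k^2\kappa} = \rho^N_1 .
\]
This already proves the uniform inequality for large $N$.

\proofstep{Step 4: The remaining values of $N$}
Keep $p,q,G,r$ from Step 3; their construction only required $\kappa < 1$.
For $\nu$ regular for $p$, put $I \coloneqq I(\nu|p)$,
$J \coloneqq I(\nu|q)^{1/2}$ and $R \coloneqq \|r\|_{L^2(\nu)} < \infty$.
We have $J \leqslant \sqrt I + \kappa R$, and $R \leqslant \sqrt d + J$ by
\eqref{eq:moment}. Hence
\[
(1-\kappa)J \leqslant \sqrt I + \kappa\sqrt d, \qquad
(1-\kappa)R \leqslant \sqrt I + \sqrt d .
\]
Since $D_p(\nu,\nu') = D_q(\nu,\nu') + \int G\dd(\nu-\nu')$ and
$0 \leqslant G \leqslant \kappa r^2\!/2$, Lemma~\ref{lem:talagrand} gives
\[
2D_p(\nu,\nu') \leqslant \frac{J^2}{1-\kappa} + \kappa R^2
\leqslant \frac{(\sqrt I+\kappa\sqrt d)^2 + \kappa(\sqrt I+\sqrt d)^2}
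{(1-\kappa)^3}
\leqslant \frac{(1+3\kappa)I + 4\kappa d}{(1-\kappa)^3} .
\]
Apply Proposition~\ref{prop:tensor} to $m^N \propto (g^2+\eta)m^N_*$ and let
$\eta \to 0$. For all $g \in \mathcal C^1_{\mathrm b}(\R^{Nd})$, this yields
\begin{equation}\label{eq:defective}
\Ent_{m^N_*}(g^2) \leqslant \frac{2}{(1-\kappa)^3}
\int \bigl( (1+3\kappa)|\nabla g|^2 + d\alpha\,g^2 \bigr) \dd m^N_* .
\end{equation}

We remove the last term with the Poincar\'e argument of \cite{GLWZ,Wang}, which
we include in full.
A probability density $e^{-V}$ with $V \in \mathcal C^2$ satisfies a
$\lambda$-Poincar\'e inequality if and only if
$\lambda\int|\nabla f|^2e^{-V}
\leqslant \int(\Delta f - \nabla V\cdot\nabla f)^2e^{-V}$
for all $f \in \mathcal C^\infty_{\mathrm c}$ \cite[Proposition~4.8.3]{BGL}.
Let $L_i \coloneqq \Delta_i - \nabla_iU\cdot\nabla_i$ and
$f \in \mathcal C^\infty_{\mathrm c}(\R^{Nd})$.
The fourth hypothesis gives
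$\int(L_if)^2\dd m^N_* \geqslant \int|\nabla_if|^2\dd m^N_*$.
For $i \neq j$, two integrations by parts give
\[
\int L_if\,L_jf\dd m^N_*
= \int \bigl( |\nabla^2_{i,j}f|_{\mathrm{HS}}^2
+ \nabla_if\cdot\nabla^2_{i,j}U\,\nabla_jf \bigr)\dd m^N_* .
\]
Expanding \eqref{eq:subadd} to second order at $\y = \x$ shows that
$\sum_{i\neq j}v^i\cdot\nabla^2_{i,j}U\,v^j \geqslant -\kappa\sum_i|v^i|^2$
for all $v^1,\dots,v^N \in \R^d$.
Thus $\int(\sum_iL_if)^2\dd m^N_* \geqslant (1-\kappa)\int|\nabla f|^2\dd m^N_*$,
and $m^N_*$ satisfies a $(1-\kappa)$-Poincar\'e inequality.

Rothaus's lemma \cite[Lemma~5.1.4]{BGL} states that
$\Ent(f^2) \leqslant \Ent(g^2) + 2\Var(f)$, where $g$ is $f$ minus its mean.
With \eqref{eq:defective} and the Poincar\'e inequality, it gives a log-Sobolev
inequality for $m^N_*$ whose constant has reciprocal
\[
\frac{1+3\kappa}{(1-\kappa)^3}
+ \frac1{1-\kappa}\Bigl(1 + \frac{d\alpha}{(1-\kappa)^3}\Bigr)
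= \frac{2-\kappa-\kappa^3+d\alpha}{(1-\kappa)^4}
\leqslant \frac1{\rho^N_2} .
\]

\proofstep{Step 5: Comparison of the constants}
We may assume $\rho^N > 0$.
As $\alpha^2\!/N \geqslant \kappa^2$, the numerator of $\rho^N$ is at most
$(1-\varepsilon)(1-6\kappa^2\!/\varepsilon)$.
So $\sqrt6\,\kappa < 1$, and the numerator is at most $(1-\sqrt6\,\kappa)^2$
because $\varepsilon + 6\kappa^2\!/\varepsilon \geqslant 2\sqrt6\,\kappa$.
The denominator is at least $1+10d\alpha$. Hence
\[
\frac1{\rho^N} \geqslant \frac{1+10d\alpha}{(1-\sqrt6\,\kappa)^2}
\geqslant 1 + \bigl(10d + 2\sqrt6\bigr)\kappa .
\]
If $(3+\sqrt{2d})\kappa \leqslant 1/2$, then, since $d \geqslant 1$,
\[
\frac1{\rho^N_1} = 1 + \frac{(k+1)^2\kappa}{1-(3+\sqrt{2d})\kappa}
\leqslant 1 + \bigl(8 + 4\sqrt{2d} + d\bigr)\kappa
\leqslant 1 + \bigl(10d + 2\sqrt6\bigr)\kappa \leqslant \frac1{\rho^N} .
\]
Otherwise $3+\sqrt{2d} \leqslant 9d/2$ gives
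$d\alpha \geqslant d\kappa > 1/9$, so that $2+d\alpha \leqslant 1+10d\alpha$.
Since also $(1-\kappa)^2 \geqslant 1-\sqrt6\,\kappa$, we get
$\rho^N_2 \geqslant \rho^N$. \qed

\section{Additional comments}\label{sec:comments}

\subsubsection*{Earlier proofs}

The proof in \cite{Wang} imports a defective log-Sobolev inequality from the
propagation of chaos analysis of Chen, Ren and Wang \cite{CRW}, which compares
the particles with the minimizer of the mean field free energy.
It then proves a uniform Poincar\'e inequality and tightens by
hypercontractivity.
Monmarch\'e \cite{Mon24} extends this scheme to semi-convex energies.
Nitanda, Lee, Tan, Sakaguchi and Suzuki \cite{NLTSS} obtain a defective
inequality when the conditional measures are assumed to satisfy a log-Sobolev
inequality.
Under more structure on $F$, Kook, Zhang, Chewi, Erdogdu and Li \cite{KZCEL} and
Chewi, Nitanda and Zhang \cite{CNZ} construct a Lipschitz map from the Gaussian
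measure by the reverse heat flow.

The proof above involves no mean field minimizer, no propagation of chaos
estimate and no flow.
For $N \geqslant (6+2\sqrt{2d})\alpha$ it also needs no defective inequality, no
Poincar\'e inequality for $m^N_*$ and no tightening.
For smaller $N$, Step 4 keeps Wang's scheme, but the input from \cite{CRW} is
replaced by a second application of Proposition~\ref{prop:tensor}.

\subsubsection*{The tightening step}

The proof of \cite[Proposition~5]{Wang} uses the bound
$\|P_t\|_{2\to2} \leqslant e^{-\rho_2t}$ for a Markov semigroup with spectral
gap $\rho_2$. As $P_t1 = 1$, this bound is valid only on functions of mean zero.
Rothaus's lemma can be used instead, but it then yields at most $\rho/2$,
whereas $\rho^N$ can be close to $\rho$ when $\alpha$ is small.
We do not use that proposition, and Theorem~\ref{thm:lsi} shows that the
constant stated in \cite{Wang} is nevertheless correct.

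\subsubsection*{Origin of the ideas}

Moving one block of coordinates at a time along a transport map is an idea of
Ascolani, Lavenant and Zanella \cite{ALZ}, who use the Knothe--Rosenblatt map to
factorize entropy for strongly log-concave measures.
We take the Brenier map because its one-particle sections are again optimal, so
that Talagrand's inequality can absorb the quadratic error in \eqref{eq:subadd}.
Deducing log-Sobolev inequalities from the Monge--Amp\`ere equation is due to
Cordero-Erausquin \cite{CE}.
Statement \eqref{eq:principle} has the form of the criteria of Otto and
Reznikoff \cite{OR} and Marton \cite{Marton}. Those criteria, based on the size
of the mixed derivatives of $U$, would lose about $M^F_{mm}$ instead of
$M^F_{mm}/N$.
The remainder $G_z$ is a Bregman divergence of $F$, a quantity also used in
\cite{CNZ}.
Lemma~\ref{lem:one} combines the variational formula for entropy used by Holley
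and Stroock \cite{HS} with multiplication by $e^{-G/2}$, as in the perturbation
theory of Aida and Shigekawa \cite{AS}. We multiply $f-c$ rather than $f$, in
the spirit of Rothaus's lemma, and this is what avoids a defect.

\subsubsection*{Optimality}

In the original units, \eqref{eq:principle} turns a log-Sobolev constant
$\lambda$ for the conditional measures into $\lambda - M^F_{mm}/N$ for $m^N_*$.
This is sharp. For $d = 1$, $N \geqslant 2$ and
$F(m) = \frac\rho2\int x^2\dd m + \frac M2\bigl(\int x\dd m\bigr)^2$, the best
constants are $\rho + M/N$ and $\rho$ respectively.
The same example shows that the limit of $\rho^N_1$ cannot be improved.
The conjecture of Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS} concerns
convergence to the best constant in the nonlinear mean field inequality, which
may exceed $\rho$. We do not prove it; see Monmarch\'e \cite{Mon26} for recent
progress and for a counterexample when the free energy has several minimizers.

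\begin{thebibliography}{99}
\small

\bibitem{AS}
S.~Aida and I.~Shigekawa.
Logarithmic Sobolev inequalities and spectral gaps: perturbation theory.
\textit{J. Funct. Anal.}, 126:448--475, 1994.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\textit{Gradient Flows in Metric Spaces and in the Space of Probability
Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{ALZ}
F.~Ascolani, H.~Lavenant and G.~Zanella.
Entropy contraction of the Gibbs sampler under log-concavity.
arXiv:2410.00858.

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux.
\textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{CD}
R.~Carmona and F.~Delarue.
\textit{Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{CRW}
F.~Chen, Z.~Ren and S.~Wang.
Uniform-in-time propagation of chaos for mean field Langevin dynamics.
arXiv:2212.03050.

\bibitem{CNZ}
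S.~Chewi, A.~Nitanda and M.\,S.~Zhang.
Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with
convex energy. arXiv:2409.10440.

\bibitem{CE}
D.~Cordero-Erausquin.
Some applications of mass transport to Gaussian-type inequalities.
\textit{Arch. Ration. Mech. Anal.}, 161:257--269, 2002.

\bibitem{DGPS}
M.\,G.~Delgadino, R.\,S.~Gvalani, G.\,A.~Pavliotis and S.\,A.~Smith.
Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time
propagation of chaos for weakly interacting diffusions. arXiv:2112.06304.

\bibitem{GLWZ}
A.~Guillin, W.~Liu, L.~Wu and C.~Zhang.
Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle
systems. \textit{Ann. Appl. Probab.}, 32(3):1590--1614, 2022.

\bibitem{HS}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
\textit{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{HJ}
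R.\,A.~Horn and C.\,R.~Johnson.
\textit{Matrix Analysis}. Second edition, Cambridge University Press, 2013.

\bibitem{KZCEL}
Y.~Kook, M.\,S.~Zhang, S.~Chewi, M.\,A.~Erdogdu and M.~Li.
Sampling from the mean-field stationary distribution.
In \textit{Conference on Learning Theory}, 2024.

\bibitem{Marton}
K.~Marton.
An inequality for relative entropy and logarithmic Sobolev inequalities in
Euclidean spaces. \textit{J. Funct. Anal.}, 264:34--61, 2013.

\bibitem{McCann}
R.\,J.~McCann.
A convexity principle for interacting gases.
\textit{Adv. Math.}, 128:153--179, 1997.

\bibitem{Mon24}
P.~Monmarch\'e.
Uniform log-Sobolev inequalities for mean field particles beyond flat-convexity.
arXiv:2409.17901.

\bibitem{Mon26}
P.~Monmarch\'e.
Equivalence between $N$-particle log-Sobolev inequalities and non-linear
{\L}ojasiewicz inequalities for a class of mean field systems.
arXiv:2609.06574.

\bibitem{NLTSS}
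A.~Nitanda, A.~Lee, D.~Tan Xing Kai, M.~Sakaguchi and T.~Suzuki.
Propagation of chaos for mean-field Langevin dynamics and its application to
model ensemble. arXiv:2502.05784.

\bibitem{OR}
F.~Otto and M.\,G.~Reznikoff.
A new criterion for the logarithmic Sobolev inequality and two applications.
\textit{J. Funct. Anal.}, 243:121--157, 2007.

\bibitem{OV}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic
Sobolev inequality. \textit{J. Funct. Anal.}, 173:361--400, 2000.

\bibitem{Villani}
C.~Villani.
\textit{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{Wang}
S.~Wang.
Uniform log-Sobolev inequalities for mean field particles with flat-convex
energy. arXiv:2408.03283.

\end{thebibliography}

\end{document}
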